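\documentclass[oneside]{amsart}
\usepackage{amsthm,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Lip}{Lip}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\LL}{\mathcal{L}}

\begin{document}

\title[Lipschitz Functions of Finite Energy]{Lipschitz Functions of Finite
Energy on the Sierpinski Gasket and the Critical H\"older Exponent of Nested
Fractals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that Lipschitz functions are dense in the domain of the standard
Dirichlet form on the Sierpinski gasket. This disproves a conjecture of Murugan,
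according to which every Lipschitz function in the domain is constant. On nested
fractals with a separation property we determine the critical H\"older exponent
for density in terms of the scaling factors of the $r$-energies. It follows that
the conjectured statement does hold on gaskets of dimension at least $10$. The
method also shows that the Sobolev spaces $\F_2$ and $\F_q$ on the Sierpinski
gasket have non-constant functions in common when $q$ is large.
\end{abstract}

\maketitle

\section{Introduction}

On a manifold, or on a metric space with a Poincar\'e inequality, Lipschitz
functions are the basic test functions for the energy. On fractals the situation
is very different (see \cite{BP,Kig,Str}). Let $(\E,\F)$ be the standard
Dirichlet form on the Sierpinski gasket. Non-constant $C^1$ functions have
infinite energy, and non-constant harmonic functions are H\"older continuous
only up to the exponent $\log(5/3)/\log2\approx0.737$. Murugan conjectured that
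$\F$ contains no non-constant Lipschitz function. We quote the conjecture from
Anttila and Anttila~\cite{AA}, who discuss it together with the problem of
finding the best H\"older exponent that is compatible with finite energy. Our
main result shows that the conjecture is false.

\begin{thm}\label{thm:A}
On the Sierpinski gasket, the functions in $\F$ that are Lipschitz for the
Euclidean metric are dense in $\F$. Moreover, for every harmonic function $h$
and every $M\ge1$ there is $g\in\F$ with the same boundary values as $h$ and
\[
\Lip(g)\lesssim M\,\E(h)^{1/2},\qquad \E(h-g)\lesssim M^{-1/4}\E(h).
\]
\end{thm}

We prove this in Section~\ref{sec:gasket}, using a general decomposition theorem
from Section~\ref{sec:rules}. In Section~\ref{sec:critical} we consider a nested
fractal with length scaling factor $L$ and the separation
property~\eqref{eq:sep}, and we prove that
\begin{equation}\label{eq:formula}
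\delta_*:=\sup\{\delta:\F\cap C^\delta\text{ is dense in }\F\}
=\inf_{r>2}\frac{\log(\rho_r/\rho_2)}{(r-2)\log L},
\end{equation}
where $\rho_r$ is the scaling factor of the $r$-energy. We deduce that on the
gasket in $\mathbb{R}^d$, $d\ge10$, every Lipschitz function of finite energy is
constant. In Section~\ref{sec:sobolev} we return to the planar gasket and show
that $\F\cap\F_q$ is dense in $\F$ for all large $q$, where $\F_q$ is the domain
of the $q$-energy. Thus the gasket does not have the singularity of Sobolev
spaces that Anttila, Eriksson-Bique and Shimizu~\cite{AES} found on certain
Laakso-type spaces, where any two distinct $\F_p$ share only the constants.

Our construction resembles a device of Ionescu and Rogers~\cite[Lemma 3.3]{IR}. To
obtain Calder\'on-Zygmund estimates without a mean value theorem, they split a
function on a cell into its harmonic part and the Green potential of its
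Laplacian, and measure both at the scale of the cell. When the Laplacian is
bounded this gives a Lipschitz estimate in the resistance metric. On the gasket
that is the exponent $\log(5/3)/\log2$ of Barlow and
Perkins~\cite[Theorem 5.22]{BP}, which is the best lower bound for $\delta_*$ we
have found in the literature. Our functions admit a similar splitting, but we choose the
potential instead of estimating it. It is zero where the slope is small, and it
is generated by point masses that reduce the slope where the slope is large.
Modifying a function where its slope is large is the idea of Lipschitz
truncation~\cite{AF}, but the usual Lipschitz filling has no reason to have
finite energy here. We therefore move through a sequence of corrections adapted
to increasing exponents $r$, and control the energy by a Lyapunov function, as
in the drift criteria for Markov chains~\cite{MT}. Optimal Lipschitz extensions
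on the gasket, with no condition on the energy, are studied in~\cite{CCV}. The
examples of~\cite{AA}, which have prescribed critical exponent, are Dirichlet
forms on an interval.

\section{Background}

Throughout, $K$ is a nested fractal~\cite{Lin}. The facts in the next subsection
can be found in~\cite{Kig,Str}.

\subsection*{Nested fractals: Cells, energy, harmonic functions}
The set $K$ is connected and is the attractor of similitudes $F_1,\dots,F_N$ of
ratio $1/L$. Its boundary is a finite set $V_0$. For a word $w=w_1\dotsm w_n$ of
length $|w|=n$ we write $F_w=F_{w_1}\circ\dots\circ F_{w_n}$ and call
$K_w=F_w(K)$ a cell of level $n$. Put $V_n=\bigcup_{|w|=n}F_w(V_0)$ and
$V_*=\bigcup_nV_n$. Distinct cells of level $n$ meet only at their boundary
points, which lie in $V_n$. We assume that for some $c>0$
\begin{equation}\label{eq:sep}
\text{disjoint cells of level $n$ are at distance at least $cL^{-n}$.}
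\end{equation}

Let $\X$ be the space of real functions on $V_0$ modulo constants. If $f$ is
defined on $V_{|w|}$, let $f_w\in\X$ be the class of $f\circ F_w|_{V_0}$. There
are a number $\rho>1$ and a Euclidean norm $\|\cdot\|$ on $\X$ such that the
energies
\[
\E_n(f)=\rho^n\sum_{|w|=n}\|f_w\|^2
\]
satisfy $\min\{\E_n(u):u|_{V_0}=x\}=\|x\|^2$. They increase with $n$ to a limit
$\E(f)$. A function on $V_*$ with $\E(f)<\infty$ extends continuously to $K$,
and $\osc_Kf\lesssim\E(f)^{1/2}$. These functions form the space $\F$, with norm
$\E(f)^{1/2}+\|f\|_\infty$, and $\E(f)=\rho^n\sum_{|w|=n}\E(f\circ F_w)$.

The minimizer $h$ of $\E$ with boundary values $x$ is called harmonic. It
satisfies $h_w=A_wx$, where $A_w=A_{w_n}\dotsm A_{w_1}$ and the $A_i$ are linear
maps of $\X$ with
\begin{equation}\label{eq:iso}
\rho\sum_i\|A_ix\|^2=\|x\|^2 .
\end{equation}
If $g\in\F$ agrees with $h$ on $V_0$ then $\E(g-h)=\E(g)-\E(h)$. The functions
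that are harmonic on all cells of some level are dense in $\F$.

\subsection*{Examples}
For $N\ge3$ let $q_1,\dots,q_N$ be the vertices of a regular simplex in
$\mathbb{R}^{N-1}$ and let $F_i(z)=(z+q_i)/2$. The attractor is the gasket
$G_N$, and $G_3$ is the Sierpinski gasket. Property~\eqref{eq:sep} holds because
the cells of level $n$ are translates of each other by vectors of a lattice
scaled by $2^{-n}$. Here $L=2$, $\rho=(N+2)/N$ and
$\|x\|^2=\sum_{i<j}(x_i-x_j)^2$. The harmonic function with boundary values $x$
takes the value $(x_i+x_j+\sum_kx_k)/(N+2)$ at the midpoint of $q_iq_j$. Hence
$A_i$ is self-adjoint, with eigenvalue $N/(N+2)$ on the indicator $e_i$ of $q_i$
and eigenvalue $1/(N+2)$ on $e_i^\perp$.

\subsection*{Scaling factors of $r$-energies}
For $r\ge2$ let
\[
S_n(r)=\max_{\|x\|=1}\ \min_{u|_{V_0}=x}\ \sum_{|w|=n}\|u_w\|^r .
\]
Extending cell by cell shows that $S_{n+m}(r)\le S_n(r)S_m(r)$, so we may define
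$\rho_r$ by $\rho_r^{-1}=\lim_nS_n(r)^{1/n}$. We have $\rho_2=\rho$, and
$\rho_r<\infty$ by H\"older's inequality. This is the scaling factor of the
$r$-energy of~\cite{HPS,CGQ}, whose domain is
\[
\F_r=\Bigl\{f\in C(K):\sup_n\rho_r^n\sum_{|w|=n}\|f_w\|^r<\infty\Bigr\}.
\]

\subsection*{Notation for estimates}
The constants implied by $\lesssim$ may depend on $K$ and on the exponents and
extension rules being used. They never depend on the function, the cell or the
parameter $M$. We write $C^\delta$ for the functions on $K$ that are
$\delta$-H\"older in the Euclidean metric, so $C^1$ means Lipschitz when it
appears in this scale.

\subsection*{H\"older continuity from cells}
If $f\in C^\delta$ then clearly $\|f_w\|=O(L^{-\delta|w|})$. The converse is
standard.

\begin{lem}\label{lem:holder}
Fix $n\ge1$ and $\delta>0$. If $f\in C(K)$ and $\|f_w\|\le AL^{-\delta|w|}$
whenever $n$ divides $|w|$, then $f\in C^\delta$ with constant $\lesssim A$.
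\end{lem}
\begin{proof}
The cells $K_{wv}$ with $|v|=n$ form a connected family, so
\begin{equation}\label{eq:chain}
\osc_{F_w(V_n)}f\lesssim\max_{|v|=n}\|f_{wv}\| .
\end{equation}
Summing along a decreasing sequence of cells gives
$\osc_{K_w}f\lesssim AL^{-\delta|w|}$ when $n$ divides $|w|$. By~\eqref{eq:sep},
two points at distance less than $cL^{-kn}$ lie in intersecting cells of level
$kn$, and the result follows.
\end{proof}

\section{Extension Rules and a Calder\'on-Zygmund decomposition}\label{sec:rules}

In this section we fix $\delta>0$ and put $\omega=\rho L^{-2\delta}$. We call
$L^{\delta|w|}f_w$ the slope of $f$ on $K_w$. Then $\E_n(f)$ is $\omega^n$ times
the sum of the squared norms of the slopes at level $n$.

\begin{defn}\label{def:rule}
A \emph{rule} of depth $n$ is a map $T$, not necessarily linear, that extends
each function $x$ on $V_0$ to a function $Tx$ on $V_n$, commutes with addition
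of constants and multiplication by $t\ge0$, and satisfies
$\|(Tx)_w\|\lesssim\|x\|$ for $|w|=n$. For $W:\X\to[0,\infty)$ we set
\[
\widehat T_wx=L^{\delta n}(Tx)_w,\qquad
\LL_TW(x)=\omega^n\sum_{|w|=n}W(\widehat T_wx).
\]
A \emph{gauge} of degree $r$ is a positively $r$-homogeneous function on $\X$
that is comparable to $\|x\|^r$. The rule is \emph{$r$-contracting} if
$\LL_TW\le\theta W$ for some gauge $W$ of degree $r$ and some $\theta<1$. It is
\emph{non-expanding} if there is a norm $|\cdot|$ on $\X$ with
$|\widehat T_wx|\le|x|$ for all $x$ and all $|w|=n$.
\end{defn}

The piecewise harmonic function with values $Tx$ is the harmonic extension of
$x$ plus the Green potential of point masses on $V_n\setminus V_0$. A rule is
therefore a choice of the second term in the splitting of~\cite{IR}. For the
\emph{harmonic rule}, of any depth, this term is zero and
$\LL_T\|\cdot\|^2=\|\cdot\|^2$. Applying a rule $k$ times, cell by cell, gives a
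rule $T^k$ with $\LL_{T^k}=\LL_T^k$.

The next theorem shows that the harmonic rule can be joined to a non-expanding
rule whenever there is a chain of rules between them in which neighbors contract
at a common exponent.

\begin{thm}\label{thm:main}
Let $2<r_1<\dots<r_J$ and let $T_0,\dots,T_J$ be rules, with $T_0$ harmonic.
Suppose that $T_{j-1}$ and $T_j$ are both $r_j$-contracting for $1\le j\le J$,
and that one of the following holds:
\begin{enumerate}
\item[(a)] $T_J$ is non-expanding;
\item[(b)] $\LL_{T_J}W\le W$ for some gauge $W$ of degree $q>r_J$.
\end{enumerate}
Then for every harmonic $h$ and $M\ge1$ there is $g\in\F$ with $g=h$ on $V_0$ and
\begin{equation}\label{eq:error}
\E(g-h)\lesssim M^{2-r_1}\E(h).
\end{equation}
In case \textup{(a)}, $g\in C^\delta$ with constant $\lesssim M\E(h)^{1/2}$. In
case \textup{(b)},
\begin{equation}\label{eq:qenergy}
\sup_m\bigl(\rho L^{\delta(q-2)}\bigr)^m\sum_{|w|=m}\|g_w\|^q<\infty .
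\end{equation}
\end{thm}

We first replace the rules by high powers that have a common depth $n$. Write
$\LL_j=\LL_{T_j}$, $r_0=2$, and $W_i=\|\cdot\|^{r_i}$ for $0\le i\le J$. In
case~(b) let $r_{J+1}=q$ and $W_{J+1}=W$. In case~(a) let $r_{J+1}=r_J+1$ and
$W_{J+1}=0$. If the powers are high enough then
\begin{equation}\label{eq:half}
\LL_{j-1}W_j\le\tfrac12W_j,\qquad\LL_jW_j\le\tfrac12W_j\qquad(1\le j\le J).
\end{equation}
We also have $\LL_0W_0=W_0$ and $\LL_JW_{J+1}\le W_{J+1}$, and there is $B$ such
that $\LL_jW_i(x)\le B\|x\|^{r_i}$ for all $i$ and $j$.

\begin{lem}\label{lem:lyap}
There are $\Lambda>1$ and positive numbers $c_0=1,c_1,\dots,c_{J+1}$ with the
following property. Let $j(x)$ be the largest $j\in\{1,\dots,J\}$ with
$\|x\|\ge\Lambda^{2j}$, or $0$ if there is none. Then $V=\sum_{i=0}^{J+1}c_iW_i$
satisfies
\[
\LL_{j(x)}V(x)\le V(x)\qquad\text{for all }x\in\X .
\]
\end{lem}
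\begin{proof}
Let $\gamma=\min_i(r_i-r_{i-1})$ and choose $\Lambda>1$ with
$BJ\Lambda^{-\gamma}\le\frac12$. Define
$c_i=c_{i-1}\Lambda^{-(2i-1)(r_i-r_{i-1})}$. Fix $x\ne0$, and put $j=j(x)$ and
$a_i=c_i\|x\|^{r_i}$, so that
\[
a_i/a_{i-1}=\bigl(\|x\|/\Lambda^{2i-1}\bigr)^{r_i-r_{i-1}} .
\]
If $j\ge1$ then $\|x\|\ge\Lambda^{2j}$, and so $a_i\le\Lambda^{-\gamma}a_j$ for
$i<j$. With~\eqref{eq:half} this gives
\[
\sum_{i\le j}c_i\LL_jW_i(x)\le\bigl(BJ\Lambda^{-\gamma}+\tfrac12\bigr)a_j
\le c_jW_j(x).
\]
For $j=0$ the outer two terms are equal. If $j<J$ then $\|x\|<\Lambda^{2j+2}$,
and so $a_i\le\Lambda^{-\gamma}a_{j+1}$ for $i>j+1$. Hence
\[
\sum_{i\ge j+1}c_i\LL_jW_i(x)\le\bigl(\tfrac12+BJ\Lambda^{-\gamma}\bigr)a_{j+1}
\le c_{j+1}W_{j+1}(x).
\]
For $j=J$ the inequality between the outer two terms is
$\LL_JW_{J+1}\le W_{J+1}$. Adding the two estimates proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
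We may assume that $h$ is not constant and, after multiplying by a constant,
that its boundary values $x$ satisfy $\|x\|=\E(h)^{1/2}=1/M$. Let $g=h$ on
$V_0$. Suppose $g$ is defined on $V_{kn}$. For each $w$ of length $kn$ let
$y_w=L^{\delta kn}g_w$, and extend $g\circ F_w$ from $V_0$ to $V_n$ by the rule
$T=T_{j(y_w)}$. These extensions are consistent, because the cells meet only at
their boundary points. By homogeneity $y_{wv}=\widehat T_vy_w$ for $|v|=n$, so
Lemma~\ref{lem:lyap} and induction give
\begin{equation}\label{eq:super}
\omega^{kn}\sum_{|w|=kn}V(y_w)\le V(x)\qquad\text{for all }k .
\end{equation}
Since $V\ge\|\cdot\|^2$, the left side dominates $\E_{kn}(g)$. Thus $g\in\F$ and
\[
\E(g-h)=\E(g)-\|x\|^2\le V(x)-\|x\|^2\lesssim M^{-r_1}=M^{2-r_1}\E(h).
\]

In case~(b) we have $V\gtrsim\|\cdot\|^q$, so~\eqref{eq:super}
gives~\eqref{eq:qenergy} along the multiples of $n$. The remaining levels are
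handled by~\eqref{eq:chain}.

In case~(a) let $|\cdot|$ be the norm that $T_J$ does not expand. Choose $R$,
independent of $h$ and $M$, so large that $|y|\le R$ and
$|\widehat T_vy|\le R$ whenever $\|y\|<\Lambda^{2J}$ and $T$ is one of
$T_0,\dots,T_J$. Then $|x|\le R$. Suppose that $|y_w|\le R$. If
$\|y_w\|<\Lambda^{2J}$ then $|y_{wv}|\le R$ by the choice of $R$. Otherwise the
rule used on $K_w$ is $T_J$, and $|y_{wv}|\le|y_w|\le R$. So all the slopes
$y_w$ are bounded by $R$. By Lemma~\ref{lem:holder}, $g\in C^\delta$ with
constant $\lesssim1=M\E(h)^{1/2}$.
\end{proof}

The function $g$ coincides with $h$ outside the cells on which the slope of $h$
has norm at least $M\E(h)^{1/2}$. In this sense $h=g+(h-g)$ is a
Calder\'on-Zygmund decomposition.

\begin{cor}\label{cor:dense}
In case \textup{(a)}, $\F\cap C^\delta$ is dense in $\F$. In case \textup{(b)},
the functions in $\F$ that satisfy~\eqref{eq:qenergy} are dense in $\F$.
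\end{cor}
\begin{proof}
Let $f$ be harmonic on every cell of level $m$. Apply the theorem to each
$f\circ F_w$, $|w|=m$. The resulting functions fit together to a function
$g\in\F$ with $g=f$ on $V_m$ and $\E(g-f)\lesssim M^{2-r_1}\E(f)$. It belongs to
$C^\delta$ by Lemma~\ref{lem:holder} in case~(a), and
satisfies~\eqref{eq:qenergy} in case~(b). Now let $M\to\infty$, and recall that
such functions $f$ are dense.
\end{proof}

\section{Lipschitz functions on the Sierpinski gasket}\label{sec:gasket}

Let $K=G_3$ and $\delta=1$, so that $\omega=5/12$. We use three rules of depth
one. We denote the boundary values by $a,b,c$, and the new value at the midpoint
between the vertices with values $a$ and $b$ by $m_{ab}$.

The first two rules belong to the family $T^{(\sigma)}$, $0<\sigma<1$, given by
\[
m_{ab}=\frac{2+\sigma}{6}(a+b)+\frac{1-\sigma}{3}\,c
\]
and the same formula on the other two sides. The harmonic rule is $T^{(2/5)}$.

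\begin{prop}\label{pro:linear}
The rule $T^{(2/5)}$ is $\frac94$-contracting. The rule $T^{(1/2)}$ is
$\frac94$-contracting and $3$-contracting.
\end{prop}
\begin{proof}
Let $T=T^{(\sigma)}$. The linear map $\widehat T_i$ multiplies $e_i$ by
$\tau=(4-\sigma)/3$ and multiplies $e_i^\perp$ by $\sigma<\tau$. The vectors
$e_1,e_2,e_3$ make angles $2\pi/3$ in the plane $\X$. So for $\|x\|=1$ there is
an angle $\phi$ with
\[
z_i:=\|\widehat T_ix\|^2=\frac{\tau^2+\sigma^2}{2}
+\frac{\tau^2-\sigma^2}{2}\cos\Bigl(2\phi+\frac{4\pi i}{3}\Bigr)\ge\sigma^2 .
\]
The sums $\sum z_i$ and $\sum z_i^2$ do not depend on $\phi$. When $x\perp e_1$
the three values are $\sigma^2,\zeta,\zeta$, where
$\zeta=(3\tau^2+\sigma^2)/4=1+(1-\sigma)^2/3$.

Let $2<r<4$. Let $P$ be the quadratic polynomial that agrees with $z^{r/2}$ at
$\sigma^2$ and agrees with it to first order at $\zeta$. The third derivative of
$z^{r/2}$ is negative, so the error formula for Hermite interpolation gives
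$z^{r/2}\le P(z)$ for $z\ge\sigma^2$. As $\sum P(z_i)$ does not depend on $\phi$,
\[
\sum_i\|\widehat T_ix\|^r\le P(\sigma^2)+2P(\zeta)
=\sigma^r+2\Bigl(1+\frac{(1-\sigma)^2}{3}\Bigr)^{r/2}=:\Phi(\sigma,r).
\]
It remains to check that $\Phi<1/\omega=2.4$ in the three cases. We use
$0.796^4>0.4$, $1.0143^8>1.12$, $0.841^4>0.5$, and $(1+t)^s\le1+st$ for
$0<s<1$:
\begin{align*}
\Phi(\tfrac25,\tfrac94)&=0.16\cdot0.4^{1/4}+2.24\cdot1.12^{1/8}
<0.16\cdot0.796+2.24\cdot1.0143<2.3994,\\
\Phi(\tfrac12,\tfrac94)&=\tfrac14\cdot0.5^{1/4}
+\tfrac{13}{6}\bigl(\tfrac{13}{12}\bigr)^{1/8}
<\tfrac14\cdot0.841+\tfrac{13}{6}\cdot\tfrac{97}{96}<2.3995,\\
\Phi(\tfrac12,3)&=\tfrac18+\tfrac{13}{6}\bigl(\tfrac{13}{12}\bigr)^{1/2}
<\tfrac18+\tfrac{13}{6}\cdot\tfrac{25}{24}<2.382 .\qedhere
\end{align*}
\end{proof}

The third rule, $T^\infty$, is not linear. Label the boundary values so that
$a\le c\le b$, breaking ties by a fixed order of the vertices, and put
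\[
m_{ab}=\frac{a+b}{2},\qquad m_{ac}=\frac{2a+b+c}{4},\qquad
m_{bc}=\frac{a+2b+c}{4}.
\]

\begin{prop}\label{pro:infty}
The rule $T^\infty$ is non-expanding for the norm $\osc x=b-a$, and it is
$3$-contracting.
\end{prop}
\begin{proof}
Associate to $x$ the pair $(D,S)=(b-a,|a+b-2c|)$. By homogeneity and the
symmetry $x\mapsto-x$ we may take $(a,c,b)=(-\frac12,\frac s2,\frac12)$ with
$0\le s\le1$, so that $(D,S)=(1,s)$. The three slopes $\widehat T^\infty_ix$
have the values
\[
\bigl(-1,\tfrac{s-1}{4},0\bigr),\qquad\bigl(0,\tfrac{s+1}{4},1\bigr),\qquad
\bigl(\tfrac{s-1}{4},\tfrac{s+1}{4},s\bigr).
\]
Their pairs $(D,S)$ are
\begin{equation}\label{eq:pairs}
\Bigl(1,\frac{1+s}{2}\Bigr),\qquad\Bigl(1,\frac{1-s}{2}\Bigr),\qquad
\begin{cases}
\bigl(\frac12,\frac{3s}{2}\bigr)&\text{if }s\le\frac13,\\[2pt]
\bigl(\frac{1+3s}{4},\frac{3-3s}{4}\bigr)&\text{if }s\ge\frac13 .
\end{cases}
\end{equation}
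In each case $D\le1$, so the rule is non-expanding.

The function $W=D^3+\frac12DS^2$ is a gauge of degree $3$, and
$W(x)=1+\frac12s^2$. We claim that
$\sum_iW(\widehat T^\infty_ix)\le\frac{19}{8}W(x)$. This suffices, since
$\frac{19}{8}\omega=\frac{95}{96}<1$. The first two pairs contribute
$\frac94+\frac14s^2$, so the claim is that the third contributes at most
$\frac18+\frac{15}{16}s^2$. If $s\le\frac13$ it contributes
$\frac18+\frac{9}{16}s^2$. If $s\ge\frac13$ it contributes
\[
\frac{11+27s+9s^2+81s^3}{128}
=\frac18+\frac{15}{16}s^2-\frac{27s(1-s)(3s-1)+3s^2+5}{128},
\]
and the last fraction is positive.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Apply Theorem~\ref{thm:main}(a) and Corollary~\ref{cor:dense} with $\delta=1$,
$J=2$, $r_1=\frac94$, $r_2=3$, and the rules $T^{(2/5)}$, $T^{(1/2)}$,
$T^\infty$.
\end{proof}

\begin{rem}
Lipschitz regularity is the most one can ask for. The set $V_*$ is connected by
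segments in $K$, so a function that is $\delta$-H\"older with $\delta>1$ is
constant, and $\delta_*=1$. For the same reason, a continuously differentiable
function on $\mathbb{R}^2$ that is not constant on $K$ has a gradient bounded
away from zero on some cell. Its energies $\E_n$ then grow like
$(\frac53\cdot3\cdot\frac14)^n=(\frac54)^n$, so it is not in $\F$.
\end{rem}

\section{The critical H\"older exponent}\label{sec:critical}

We return to a general nested fractal satisfying~\eqref{eq:sep}, and write
$\delta_0$ for the infimum in~\eqref{eq:formula}.

\begin{thm}\label{thm:B}
If $0<\delta<\delta_0$ then $\F\cap C^\delta$ is dense in $\F$. If
$\delta>\delta_0$ then the boundary values of the functions in
$\F\cap C^\delta$ do not fill $\X$, and so $\F\cap C^\delta$ is not dense. In
particular $\delta_*=\delta_0$.
\end{thm}

The first link of the chain of rules needs a separate argument. For a subspace
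$U\subset\X$ that is invariant under all the $A_i$, define the pressure
\[
P_U(r)=\lim_{n\to\infty}\frac1n\log\sum_{|w|=n}\|A_w|_U\|^r .
\]
We use the following result~\cite[Proposition 1.2]{FK}: if finitely many real
matrices are not all zero and have no non-trivial common invariant subspace,
then their pressure is differentiable on $(0,\infty)$.

\begin{lem}\label{lem:harm}
If $0<\delta<\delta_0$ then for some $r>2$
\begin{equation}\label{eq:pressure}
P_{\X}(r)+\log\rho+\delta(r-2)\log L<0 .
\end{equation}
Consequently the harmonic rule of any sufficiently large depth is
$r$-contracting.
\end{lem}
\begin{proof}
Let $U$ be a minimal non-zero invariant subspace. By~\eqref{eq:iso} we have
$P_U(2)=-\log\rho$, and $P_U$ is differentiable at $2$. Take a unit vector
$x\in U$, an exponent $r>2$, and $r'=r/(r-1)$. If $u$ is any extension of $x$ to
$V_n$, then the minimality of the harmonic extension gives
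\[
1=\rho^n\sum_{|w|=n}\langle u_w,A_wx\rangle
\le\rho^n\Bigl(\sum_{|w|=n}\|u_w\|^r\Bigr)^{1/r}
\Bigl(\sum_{|w|=n}\|A_wx\|^{r'}\Bigr)^{1/r'} .
\]
Minimizing over $u$ and letting $n\to\infty$, we find that
$\log\rho_r\le r\log\rho+(r-1)P_U(r')$. Since $r-2=(r-1)(2-r')$, this shows that
\[
\delta_0\log L\le\frac{\log(\rho_r/\rho)}{r-2}
\le\frac{P_U(r')-P_U(2)}{2-r'} .
\]
Letting $r\downarrow2$ gives $P_U'(2)\le-\delta_0\log L$.
Hence~\eqref{eq:pressure} holds with $P_U$ in place of $P_\X$ for all $r>2$
close to $2$. The sum $\X_0$ of all minimal invariant subspaces is a direct sum
of finitely many of them, so the same is true for $P_{\X_0}$.

Let $\bar A_i$ be the compression of $A_i$ to $\X_0^\perp$, and let $\bar P$ be
the pressure of these maps. By~\eqref{eq:iso}, the quadratic forms
$Q_n(x)=\rho^n\sum_{|w|=n}\|\bar A_wx\|^2$ on $\X_0^\perp$ decrease with $n$.
The subspaces $Y_n=\{x:Q_n(x)=\|x\|^2\}$ therefore decrease, and are eventually
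equal to some $Y$. If $x\in Y$ then $Q_1(x)=\|x\|^2$ forces $A_ix=\bar A_ix$,
and $Q_{n+1}(x)=\rho\sum_iQ_n(\bar A_ix)$ then forces $A_ix\in Y$. So $Y$ is
invariant and orthogonal to $\X_0$, which means that $Y=0$. Thus
$Q_n\le\theta\|\cdot\|^2$ for some $n$ and some $\theta<1$, and
$\bar P(2)<-\log\rho$. As $\|\bar A_i\|\le1$, the function $\bar P$ is
non-increasing. So~\eqref{eq:pressure} also holds with $\bar P$ in place of
$P_\X$ for $r>2$ close to $2$.

Finally, the $A_i$ are block triangular for $\X=\X_0\oplus\X_0^\perp$. For
$|w|=n$, the off-diagonal block of $A_w$ is a sum of $n$ terms, each of norm
$\lesssim\|\bar A_v\|\,\|A_{v'}|_{\X_0}\|$ with $w=viv'$. Hence
$P_\X\le\max(P_{\X_0},\bar P)$, and~\eqref{eq:pressure} follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Suppose that every $x\in\X$ is the boundary value of some
$f\in\F\cap C^\delta$. For such an $f$ and for $r>2$,
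\[
\sum_{|w|=n}\|f_w\|^r\le\max_{|w|=n}\|f_w\|^{r-2}\,\rho^{-n}\E(f)
=O\bigl(L^{-\delta(r-2)n}\rho^{-n}\bigr).
\]
Applying this to a basis of $\X$ gives the same bound for $S_n(r)$. Hence
$\rho_r\ge\rho L^{\delta(r-2)}$ for all $r>2$, that is, $\delta\le\delta_0$.
This proves the second assertion.

Now let $\delta<\delta_0$. For $r>2$, let $T_{r,n}$ be the rule of depth $n$
that minimizes $\sum_{|w|=n}\|u_w\|^r$. The minimizer is unique by strict
convexity. For $T=T_{r,n}$ and $\|x\|=1$ we have
\[
\omega^n\sum_{|w|=n}\|\widehat T_wx\|^r
\le\bigl(\rho L^{\delta(r-2)}\bigr)^nS_n(r),\qquad
\|\widehat T_wx\|\le L^{\delta n}S_n(r)^{1/r}.
\]
Since $\rho_r>\rho L^{\delta(r-2)}$, the first bound is less than $1$ for large
$n$. Fix such an $n$. The function $z^s$ depends continuously on $s$, uniformly
for bounded $z$, so $T_{r,n}$ is $s$-contracting for all $s$ in an open interval
$I_r$ containing $r$.

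Let $r_1$ be the exponent from Lemma~\ref{lem:harm}. Because
$\rho_R\ge\rho L^{\delta_0(R-2)}$, we can choose $R>r_1$ with
$\rho_R>L^{\delta R}$. For large $n$ the second bound then shows that $T_{R,n}$
is non-expanding as well as $R$-contracting. By compactness there is a partition
$r_1<\dots<r_J=R$ such that each $[r_j,r_{j+1}]$ lies in one of the intervals
$I_r$. Let $T_j$ be the corresponding rule for $1\le j<J$, let $T_J=T_{R,n}$,
and let $T_0$ be harmonic. Corollary~\ref{cor:dense} completes the proof.
\end{proof}

The formula shows that the answer to Murugan's question depends on the
dimension.

\begin{cor}\label{cor:high}
On $G_N$, every function in $\F\cap C^\delta$ is constant if $\delta>\delta_*$,
and
\begin{equation}\label{eq:high}
\delta_*\le\frac{1}{2\log2}\Bigl(\frac{6\log(N+2)}{N+2}
+\log\frac{N+2}{N}\Bigr).
\end{equation}
If $N\ge11$ then every Lipschitz function in $\F$ is constant.
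\end{cor}
\begin{proof}
If $f\in\F\cap C^\delta$ is not constant then $f_w\ne0$ for some $w$. The
permutations of $V_0$ extend to symmetries of $G_N$ and act irreducibly on $\X$.
So the boundary values of the images of $f\circ F_w$ under these symmetries span
$\X$, and $\delta\le\delta_*$ by Theorem~\ref{thm:B}.

For~\eqref{eq:high} we use Kusuoka's measure~\cite{Kus}, given on words by
$\nu(w)=\rho^{|w|}\|A_w\|_{HS}^2/(N-1)$. The $A_i$ are self-adjoint and
$\rho\sum A_i^2=I$, so $\nu$ is the law of a stationary sequence of letters. Its
entropies $\eta_n=-\sum_{|w|=n}\nu(w)\log\nu(w)$ therefore satisfy
$\eta_n\le\eta_1+(n-1)(\eta_2-\eta_1)$. If $\delta<\delta_*$
then~\eqref{eq:pressure} shows that, for some $r>2$, the sums
\[
\sum_{|w|=n}\nu(w)\bigl(4^{\delta n}\rho^{-n}\nu(w)\bigr)^{(r-2)/2}
\]
are bounded. By Jensen's inequality, $2\delta n\log2-n\log\rho-\eta_n$ is
bounded above. Thus $2\delta_*\log2\le\log\rho+\eta_2-\eta_1$.

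From the eigenvalues of $A_i$, the probability that the first two letters differ
is
\[
\varepsilon=1-\frac{N^4+N-2}{N(N-1)(N+2)^2}
=\frac{3N^2+3N-2}{N(N+2)^2}\le\frac{3}{N+2}.
\]
Consequently
\[
\eta_2-\eta_1\le\varepsilon\log\frac{e(N-1)}{\varepsilon}
\le\frac{6\log(N+2)}{N+2},
\]
which proves~\eqref{eq:high}. The right side of~\eqref{eq:high} decreases with
$N$ and is less than $0.98$ when $N=11$.
\end{proof}

\begin{rem}
We have not determined whether there are non-constant Lipschitz functions of
finite energy on $G_N$ for $4\le N\le10$. Theorem~\ref{thm:B} says nothing about
$\delta=\delta_*$. The proofs use finite ramification, so they do not apply to
the Sierpinski carpet.
\end{rem}

\section{Intersections of Sobolev spaces}\label{sec:sobolev}

In this section $K=G_3$ again. We use case~(b) of Theorem~\ref{thm:main}, with a
$q$-harmonic rule at the end of the chain.

\begin{thm}\label{thm:C}
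For all sufficiently large $q$, the space $\F\cap\F_q$ is dense in $\F$. In
particular it contains non-constant functions.
\end{thm}

The existence of a self-similar $q$-energy is known~\cite{HPS,CGQ}. We need
bounds that are uniform in $q$, so we recall a standard construction.

\begin{lem}\label{lem:eigen}
For $q\ge2$ we have $2^q/3\le\rho_q\le2^{q-1}$. There is a norm $\|\cdot\|_q$ on
$\X$ such that $\frac12(\osc x)^q\le\|x\|_q^q\le4(\osc x)^q$ and
\begin{equation}\label{eq:eigen}
\min_{u|_{V_0}=x}\rho_q^n\sum_{|w|=n}\|u_w\|_q^q=\|x\|_q^q
\qquad\text{for all }n .
\end{equation}
\end{lem}
\begin{proof}
Let $E_n(x)=\min_u\sum_{|w|=n}(\osc u_w)^q$ and $a_n=E_n(0,1,1)$. The affine
extension gives $a_n\le3^n2^{-nq}$, and Jensen's inequality along one side of
the triangle gives $a_n\ge2^{n(1-q)}$. The function $E_n$ is convex, even and
invariant under permutations, so $E_n(0,t,1)\le a_n$ for $0\le t\le1$. The
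maximum of an extension of $(0,t,1)$ and an extension of $(0,1,t)$ is an
extension of $(0,1,1)$, so $a_n\le2E_n(0,t,1)$. Hence
$\frac12a_n\osc^q\le E_n\le a_n\osc^q$, and
$\frac12a_na_m\le a_{n+m}\le a_na_m$. As $a_n^{1/n}\to1/\rho_q$, we obtain the
bounds on $\rho_q$, and also $1\le\rho_q^na_n\le2$.

Define $\mathcal{R}E(x)=\min_u\rho_q\sum_iE(u_i)$, so that
$\mathcal{R}^n(\osc^q)=\rho_q^nE_n$ lies between $\frac12\osc^q$ and $2\osc^q$.
The function $\bar E=\limsup_n\rho_q^nE_n$ is convex, even and $q$-homogeneous,
and $\bar E\le\mathcal{R}\bar E$. So $\mathcal{R}^k\bar E$ increases with $k$
and lies between $\frac12\osc^q$ and $4\osc^q$. By convexity it converges
locally uniformly, so its limit is a fixed point of $\mathcal{R}$. We take
$\|\cdot\|_q$ to be the $q$th root of the limit.
\end{proof}

Let $v$ be the extension of $x$ to $V_n$ by $(T^\infty)^n$, where $\osc x=1$,
and put $D_w(x)=2^n\osc v_w\le1$. We claim that
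\begin{equation}\label{eq:count}
\#\{w:|w|=n,\ D_w(x)=1\}\le2^{n+1}.
\end{equation}
Indeed, by~\eqref{eq:pairs} a pair $(1,s)$ with $s<1$ has exactly two successors
with $D=1$, and both again have $s<1$. The pair $(1,1)$ has the successors
$(1,1)$, $(1,0)$, $(1,0)$. So the number in question is $2^n$ or $2^{n+1}-1$.

\begin{lem}\label{lem:limits}
Fix $n$. For $\osc x=1$, let $u$ be any minimizer in~\eqref{eq:eigen} and put
$p_w=\rho_q^n\|u_w\|_q^q/\|x\|_q^q$. Then
\[
\limsup_{r\to\infty}\ \sup_x\sum_{|w|=n}D_w(x)^r\le2^{n+1},\qquad
\limsup_{q\to\infty}\ \sup_{x,u}\sum_{|w|=n}p_w^{1/2}\le2^{(n+1)/2}.
\]
\end{lem}
\begin{proof}
By~\eqref{eq:pairs}, the numbers $D_w(x)$ are, up to order, continuous functions
of $s\in[0,1]$. The first bound follows from~\eqref{eq:count} and compactness.

For the second, consider sequences $q\to\infty$ and $x^{(q)}\to x$, with
minimizers $u$ for $x^{(q)}$, along which each $p_w$ tends to a limit
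$\bar p_w$. Note that $\sum\bar p_w=1$. Let $v$ be the extension of $x$ by
$(T^\infty)^n$, and choose extensions $v^{(q)}$ of $x^{(q)}$ that converge to
$v$. By minimality and the triangle inequality, the function
\[
t\mapsto\sum_w\bigl((1-t)\|u_w\|_q+t\|v^{(q)}_w\|_q\bigr)^q
\]
attains its minimum over $[0,1]$ at $t=0$. Its derivative there is non-negative,
which means that
\[
1\le\sum_wp_w^{1-1/q}\,\rho_q^{n/q}\,\frac{\|v^{(q)}_w\|_q}{\|x^{(q)}\|_q}.
\]
By Lemma~\ref{lem:eigen}, the right side tends to $\sum_w\bar p_wD_w(x)$. Thus
$\bar p_w=0$ unless $D_w(x)=1$. Now~\eqref{eq:count} and the Cauchy-Schwarz
inequality give $\sum\bar p_w^{1/2}\le2^{(n+1)/2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Define $\delta$ by $\rho\,2^{\delta(q-2)}=\rho_q$, so that~\eqref{eq:qenergy}
says $g\in\F_q$. Lemma~\ref{lem:eigen} shows that $\delta\to1$ and
$\omega\to\frac5{12}$ as $q\to\infty$, and that
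$2^{(\delta-1)(q-2)}\le\frac65$. Take $J=3$ and
\[
(r_1,r_2,r_3)=\bigl(\tfrac94,3,\tfrac q2\bigr),\qquad
T_0=T^{(2/5)},\quad T_1=T^{(1/2)},\quad T_2=(T^\infty)^8 ,
\]
and let $T_3$ be a rule of depth $4$ that selects a minimizer
in~\eqref{eq:eigen}.

The contraction estimates of Section~\ref{sec:gasket} are strict, so they
persist for $\delta$ close to $1$. This gives the conditions at $r_1$ and $r_2$
for large $q$. For $r=q/2$ we have $2^{(\delta-1)(r-2)}\le(6/5)^{1/2}$. So if
$\osc x=1$ then
\[
\LL_{T_2}(\osc^r)(x)
=\Bigl(\tfrac{5}{12}\,2^{(\delta-1)(r-2)}\Bigr)^8\sum_{|w|=8}D_w(x)^r
\le2^{-8}\bigl(\tfrac56\bigr)^4\sum_{|w|=8}D_w(x)^r .
\]
Since $2(5/6)^4<1$, Lemma~\ref{lem:limits} shows that $T_2$ is
$r_3$-contracting for large $q$.

For $T=T_3$, the choice of $\delta$ gives
$\omega^4\|\widehat T_wx\|_q^q=p_w\|x\|_q^q$. Hence
$\LL_T\|\cdot\|_q^q=\|\cdot\|_q^q$, which is condition~(b), and
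\[
\LL_T\|\cdot\|_q^{q/2}(x)=\omega^2\sum_{|w|=4}p_w^{1/2}\,\|x\|_q^{q/2}.
\]
By Lemma~\ref{lem:limits}, the upper limit of the coefficient as $q\to\infty$ is
at most $(5/12)^2\,2^{5/2}=(2(5/6)^4)^{1/2}<1$, uniformly in $x$. So $T_3$ is
also $r_3$-contracting for large $q$, and Corollary~\ref{cor:dense} applies.
\end{proof}

\end{document}
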